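# A short proof of the characterisation of bell-shaped functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwaśnicki and Simon described the Fourier transforms of all bell-shaped functions. We give a short proof of their theorem in full generality, including non-integrable functions and measures. The new step is an a priori bound on the zeros of the derivatives, obtained by comparing two values of a Pick function. The bound shows that the Fourier transform of $f'$ is a Pick function divided by a Laguerre–Pólya function. The theorem follows by taking logarithms. Beyond basic real analysis, we use only three textbook facts about Pick functions.

## 1. Introduction

A smooth function $f:\mathbb R\to[0,\infty)$ is *bell-shaped* if it tends to $0$ at $\pm\infty$ and $f^{(n)}$ changes sign exactly $n$ times for every $n\ge0$. A non-negative measure $f$ is *weakly bell-shaped* if $f*G_t$ is bell-shaped for every $t>0$, where $G_t(x)=(4\pi t)^{-1/2}e^{-x^2/(4t)}$. Bell-shaped functions are weakly bell-shaped [K1]. No integrability is assumed, and
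$$\hat f(\xi)=\int_{\mathbb R} e^{-i\xi x}f(dx),\qquad \xi\ne0,$$
is an improper integral (see Section 2).

**Theorem** (Kwaśnicki–Simon [KS, Theorem 1.3]). *Let $f$ be weakly bell-shaped. There are $a\ge0$, $b,c\in\mathbb R$ and a Borel function $\varphi:\mathbb R\to\mathbb R$ such that, for real $\xi\neq0$,*
$$\hat f(\xi)=\exp\left(-a\xi^2-ib\xi+c+\int_{\mathbb R}\Big(\frac1{i\xi+s}-\Big(\frac1s-\frac{i\xi}{s^2}\Big)\mathbf 1_{|s|\ge1}\Big)\varphi(s)\,ds\right),\tag{1}$$
*and the following conditions hold.*

- **(a)** *For each $k\in\mathbb Z$, the function $\varphi-k$ changes sign at most once. Moreover, $\varphi\le0$ on $(-\infty,0)$ and $\varphi\ge0$ on $(0,\infty)$.*
- **(b)** $\int_{|s|\ge1}|\varphi(s)|\,|s|^{-3}\,ds<\infty$.
- **(c)** $\operatorname{Re}\hat f$ *is integrable on $(-1,1)$, and $\xi\operatorname{Im}\hat f(\xi)\to0$ as $\xi\to0$.*

### Previous work

Hirschman [H] proved that no bell-shaped function has compact support. Kwaśnicki [K1], building on Simon [S], proved the converse of the Theorem, which we neither use nor reprove. The only proof of the Theorem known to me is the one in [KS]. Its scheme was adapted to sequences in [KW1, KW2], and the recent paper [K2] quotes the result from [KS].

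The proof in [KS] approximates $\hat f$ by Post's inversion formula and factorises the approximants with a polynomial used by Hirschman. It then uses the structure theory of [K1] to put each approximant in the form (1). Finally, it shows that this form, together with (a) and (b), survives pointwise limits. As a consequence, the zeros $x_{n,k}$ of $f^{(n)}$ satisfy $\sum_kx_{n,k}^2=O(n^2)$ [KS, Proposition 1.10].

### What is new

We reverse the order. The bound on the zeros comes first, directly from the Schwarz–Pick lemma. The two factors of the approximants then converge separately along a subsequence. The function $\varphi$ appears only at the end, as an integer-valued non-decreasing function minus a function with values in $[0,1]$, which makes (a) evident.

| Task | In [KS] | Here |
|---|---|---|
| Approximation | Laplace transform of $\xi\hat f(\xi)$ and a locally uniform version of Post's formula (Lemma 3.2) | $(1+u/n)^{-n}\to e^{-u}$ |
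| Factorisation | Decay of all derivatives (Lemma 2.2), absolute convergence of a Cauchy transform, representation theorems from [K1] | One cut-off and the sign of an imaginary part |
| Limit | Weak compactness of measures on $\mathbb R\cup\{\infty\}$ and absolute continuity of the limit (Lemma 3.1) | Schwarz–Pick lemma, a convergent product, Montel's theorem |
| Condition (a) | Carried through the weak limit | Read off from the formula for $\varphi$ |

Several ingredients are not new. After integration by parts, our approximants are those of [KS], and Lemma 1 is a version of their factorisation with a shorter proof. Curry and Schoenberg [CS] used the same elementary approximation of the exponential for limits of splines. The limit of real-rooted polynomials is the classical Laguerre–Pólya argument [L, Ch. VIII]. The closing computation of logarithms is as in [K1, Section 5]. Everything we need from these sources is proved below.

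## 2. Standard facts

A *Pick function* is a holomorphic function $P$ on $\mathbb C_+=\{\operatorname{Im}z>0\}$ with $\operatorname{Im}P\ge0$. By the open mapping theorem, it has no zeros unless $P\equiv0$. We use the following facts.

**(P1) Schwarz–Pick lemma.** We have $|P'(z)|\le \operatorname{Im}P(z)/\operatorname{Im}z$. If $P\not\equiv0$, this gives $\frac{d}{d\xi}\log|P(i\xi)|\le1/\xi$, so $|P(i\xi)|/\xi$ is non-increasing in $\xi>0$.

**(P2) Montel's theorem.** A sequence of Pick functions that is bounded at one point has a subsequence converging locally uniformly to a Pick function.

**(P3) Exponential representation** [D, Ch. II]. If $P\not\equiv0$, there are $\gamma\in\mathbb R$ and a Borel function $\theta:\mathbb R\to[0,1]$ such that
$$P(z)=\exp\left(\gamma+\int_{\mathbb R}\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\theta(t)\,dt\right).$$
This is Poisson's formula for the bounded harmonic function $\arg P$. For $P(z)=z$ we have $\gamma=0$ and $\theta=\mathbf 1_{(-\infty,0)}$.

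We also recall why $\hat f$ exists when $f$ is weakly bell-shaped. First,
$$f([x,x+1])\le C\,f*G_1(x)\to0\qquad(x\to\pm\infty).$$
Second, the unimodal functions $f*G_t$ converge to $f$ as distributions when $t\to0$. If $p\in[-\infty,\infty]$ is a limit point of their modes, then $f'\ge0$ on $(-\infty,p)$ and $f'\le0$ on $(p,\infty)$. Thus, near each of $\pm\infty$, the measure $f$ has a monotone density tending to $0$.

Dirichlet's test applies to any locally finite measure with such tails. The integrals $\int_Ie^{-i\xi x}f(dx)$ over bounded intervals $I$ are bounded, uniformly in $I$ and locally uniformly in $\xi\ne0$, and they converge as $I\uparrow\mathbb R$. By Fubini's theorem and dominated convergence,
$$\widehat{f*h}(\xi)=\hat f(\xi)\,\hat h(\xi)\qquad(\xi\neq0)\tag{2}$$
for every probability measure $h$.

## 3. Sign changes give a Pick function

Let $f$ be bell-shaped. Since $f$ is bounded and unimodal, $f'$ is integrable. Also $\int f'=0$.

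For each $n\ge1$ there are points $x_1<\dots<x_n$ such that
$$\omega(x)f^{(n)}(x)\ge0\quad\text{on }\mathbb R,\qquad\text{where }\ \omega(x)=\prod_{k=1}^n(x_k-x).\tag{3}$$
Indeed, each $|f^{(j)}|$ takes arbitrarily small values near both $\pm\infty$, because $f\to0$. By the mean value theorem and induction, $f^{(n)}$ therefore takes the signs $+,-,+,\dots$ at some $n+1$ increasing points. It has no further sign changes, which gives (3).

For $z\in\mathbb C_+$ put
$$H_n(z)=\int_{\mathbb R}\frac{f'(x)\,dx}{(1+xz/n)^n},\qquad Q_n(z)=\prod_{k=1}^n\Big(1+\frac{x_kz}n\Big).$$
Both functions are holomorphic. For each real $x$, we have $(1+ix\xi/n)^{-n}\to e^{-ix\xi}$ uniformly for bounded real $\xi$, and the modulus is at most $1$. By dominated convergence,
$$H_n(i\xi)\to\widehat{f'}(\xi)=i\xi\hat f(\xi)\quad\text{uniformly on bounded subsets of }(0,\infty).\tag{4}$$

**Lemma 1.** *$Q_nH_n$ is a Pick function.*

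*Proof.* Fix $z\in\mathbb C_+$ and put $w=-n/z\in\mathbb C_+$, so that $1+xz/n=(x-w)z/n$. The function $r(x)=\omega(x)/(x-w)$ is the sum of $\omega(w)/(x-w)$ and a polynomial of degree $n-1$. Hence
$$Q_n(z)H_n(z)=\int\frac{\omega(w)f'(x)}{(x-w)^n}\,dx=\int\frac{n\,\omega(w)f(x)}{(x-w)^{n+1}}\,dx=\frac{(-1)^n}{(n-1)!}\int f\,r^{(n)}\,dx.$$

Take a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$, and let $\chi_R(x)=\chi(x/R)$. We have $r^{(j)}(x)=O(|x|^{n-1-j})$ at infinity. By Leibniz's rule, $(\chi_Rr)^{(n)}-\chi_Rr^{(n)}$ is $O(1/R)$ and is supported in $R\le|x|\le2R$. Its integral against $f$ tends to $0$ as $R\to\infty$, because $f\to0$ at $\pm\infty$. Integrating by parts $n$ times, we obtain
$$(n-1)!\,Q_n(z)H_n(z)=\lim_{R\to\infty}(-1)^n\int f\,(\chi_Rr)^{(n)}\,dx=\lim_{R\to\infty}\int\frac{\chi_R(x)\,\omega(x)f^{(n)}(x)}{x-w}\,dx.$$
The numerator is non-negative by (3), and $\operatorname{Im}\frac1{x-w}>0$. ∎

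## 4. Passing to the limit

**Lemma 2.** *Let $P_n$ be Pick functions, and let $Q_n(z)=\prod_k(1+\alpha_{n,k}z)$ be finite products with real $\alpha_{n,k}$. Suppose that*
$$\frac{P_n(i\xi)}{Q_n(i\xi)}\to H(\xi)\in\mathbb C\qquad\text{for every }\xi>0,$$
*where $H\not\equiv0$ and $H(0+)=0$. Then the sums $S_n=\sum_k\alpha_{n,k}^2$ are bounded. Moreover, there are a Pick function $P\not\equiv0$ and real numbers $a\ge0$, $\beta$, $\alpha_1,\alpha_2,\dots$ with $\sum\alpha_k^2<\infty$ such that*
$$H(\xi)=P(z)\,e^{az^2-\beta z}\prod_{k\ge1}\frac{e^{\alpha_kz}}{1+\alpha_kz},\qquad z=i\xi,\ \xi>0.$$

*Proof.* **The bound.** Choose $0<\varepsilon<\eta$ with $|H(\varepsilon)|<\frac12|H(\eta)|$. For large $n$, the same inequality holds for the values of $P_n/Q_n$ at $i\varepsilon$ and $i\eta$. Then $P_n\not\equiv0$, and (P1) gives
$$\frac{|Q_n(i\eta)|}{|Q_n(i\varepsilon)|}\le\frac12\,\frac{|P_n(i\eta)|}{|P_n(i\varepsilon)|}\le\frac{\eta}{2\varepsilon}.$$
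On the other hand,
$$\frac{|Q_n(i\eta)|^2}{|Q_n(i\varepsilon)|^2}=\prod_k\left(1+\frac{(\eta^2-\varepsilon^2)\alpha_{n,k}^2}{1+\varepsilon^2\alpha_{n,k}^2}\right)\ge1+\frac{(\eta^2-\varepsilon^2)S_n}{1+\varepsilon^2S_n}\ge\frac{\eta^2S_n}{1+\varepsilon^2S_n}.$$
Thus $4\varepsilon^2S_n\le1+\varepsilon^2S_n$, that is,
$$S_n\le\frac1{3\varepsilon^2}\qquad\text{for all large }n.\tag{5}$$

**The denominators.** Order each row $(\alpha_{n,k})_k$ by decreasing modulus and extend it by zeros. Then $\alpha_{n,k}^2\le C/k$. Pass to a subsequence along which $S_n\to S$ and $\alpha_{n,k}\to\alpha_k$ for every $k$. By Fatou's lemma,
$$a:=\tfrac12\Big(S-\sum_k\alpha_k^2\Big)\ge0.$$

Put $\beta_n=\sum_k\alpha_{n,k}$ and $E(u)=(1+u)e^{-u+u^2/2}$. For bounded $u$ we have $E(u)=1+O(|u|^3)$. So, for fixed $z$, we have $E(\alpha_{n,k}z)=1+O(k^{-3/2})$ uniformly in $n$, and we may take the limit factor by factor:
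$$e^{-\beta_nz}Q_n(z)=e^{-S_nz^2/2}\prod_kE(\alpha_{n,k}z)\ \longrightarrow\ e^{-az^2}\prod_k(1+\alpha_kz)e^{-\alpha_kz}=:Q(z).$$
The entire function $Q$ has only real zeros, and $Q(0)=1$.

**The numerators.** It follows that
$$e^{-i\beta_n\xi}P_n(i\xi)\to Q(i\xi)H(\xi)\qquad(\xi>0).\tag{6}$$
In particular, $|P_n(i\eta)|$ has a finite positive limit. By (P2), along a further subsequence, $P_n$ converges to a Pick function $P\not\equiv0$.

Since $P$ has no zeros, (6) shows that $e^{-i\beta_n\xi}$ converges on $(0,\infty)$ to a function $v(\xi)$ of modulus $1$. Therefore $\int_0^1e^{-i\beta_n\xi}\,\overline{v(\xi)}\,d\xi\to1$, and the Riemann–Lebesgue lemma forces $(\beta_n)$ to be bounded. If $\beta$ is a limit point, (6) gives $H(\xi)=e^{-i\beta\xi}P(i\xi)/Q(i\xi)$. ∎

## 5. Proof of the Theorem

Let $f$ be weakly bell-shaped. Replacing $\xi$ by $-\xi$ conjugates both sides of (1), so we take $\xi>0$ and write $z=i\xi$.

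### Step 1. A product formula

Put $H(\xi)=i\xi\hat f(\xi)$ and $f_j=f*G_{1/j}$. By (2),
$$\widehat{f_j'}(\xi)=e^{-\xi^2/j}H(\xi).$$
The function $f_1'$ is real, integrable and non-zero, and its integral is $0$. Hence $H$ is continuous, $H\not\equiv0$ on $(0,\infty)$, and $H(0+)=0$.

Apply Lemma 1 and (4) to $f_j$, with $n$ large. This gives a quotient of the kind considered in Lemma 2 whose value at $i\xi$ is within $1/j$ of $e^{-\xi^2/j}H(\xi)$ for $0<\xi\le j$. These quotients converge to $H$ as $j\to\infty$. Lemma 2 yields
$$\hat f(\xi)=\frac{P(z)}z\;e^{az^2-\beta z}\prod_{k\ge1}\frac{e^{\alpha_kz}}{1+\alpha_kz}.\tag{7}$$

### Step 2. Formula (1) and conditions (a), (b)

Apply (P3) to $P(z)$ and to $z$, and substitute $t=-s$. This gives
$$\frac{P(z)}z=\exp\left(\gamma+\int\Big(\frac1{z+s}-\frac s{1+s^2}\Big)\big(\mathbf 1_{s>0}-\theta(-s)\big)\,ds\right).\tag{8}$$

For the product, let
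$$N(s)=\operatorname{sign}(s)\cdot\#\{k:\alpha_ks\ge1\}.$$
This function is finite, integer-valued and non-decreasing, and it vanishes near $0$. Also
$$\int|N(s)|\,|s|^{-3}\,ds=\tfrac12\sum_k\alpha_k^2<\infty.$$
The kernel $\frac1{z+s}-\frac1s+\frac z{s^2}=\frac{z^2}{s^2(z+s)}$ has modulus at most $\xi^2/|s|^3$, and it has the primitive $\log(1+z/s)-z/s$. Its integral against $\operatorname{sign}(s)\mathbf 1_{\alpha_ks\ge1}$ is therefore $\alpha_kz-\log(1+\alpha_kz)$. Summing over $k$ gives
$$\prod_k\frac{e^{\alpha_kz}}{1+\alpha_kz}=\exp\int\Big(\frac1{z+s}-\frac1s+\frac z{s^2}\Big)N(s)\,ds.\tag{9}$$

Each of the kernels in (8) and (9) differs from the kernel in (1) by an expression $A(s)+zB(s)$ with $A,B$ real. For (8), $A$ and $B$ are integrable. For (9), they vanish when $|s|\ge1$, and they are bounded where $N\neq0$. Changing kernels thus only changes the real constants $b$ and $c$. So (7) becomes (1), with
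$$\varphi(s)=M(s)-\theta(-s),\qquad M(s)=N(s)+\mathbf 1_{s>0}.$$

Condition (b) holds because $|\varphi|\le|N|+1$.

For (a), note that $M$ is integer-valued and non-decreasing, and $M-1\le\varphi\le M$. For $k\in\mathbb Z$ we thus have $\varphi\le k$ on $\{M\le k\}$, and $\varphi\ge k$ on the complementary set, which lies to its right. For $k=0$ these sets are $(-\infty,0]$ and $(0,\infty)$.

### Step 3. Condition (c)

We already know that $\xi\hat f(\xi)\to0$ as $\xi\to0$. By (7), for $0<\xi\le1$,
$$\frac{P(i\xi)}{i\xi}=\hat f(\xi)\,(1+O(\xi))=\hat f(\xi)+O(1).\tag{10}$$
The left side has non-negative real part, so $\operatorname{Re}\hat f$ is bounded below on $(0,1]$. Moreover,
$$\int_\delta^1e^{-\xi^2}\operatorname{Re}\hat f(\xi)\,d\xi=-\int_{\mathbb R} f_1'(x)\int_\delta^1\frac{\sin\xi x}{\xi}\,d\xi\,dx.$$
This is bounded as $\delta\to0$, because $f_1'$ is integrable and the sine integral is bounded. Hence $\operatorname{Re}\hat f$ is integrable on $(0,1)$ and, being even, on $(-1,1)$. The Theorem is proved. ∎

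## 6. Two by-products

This section is not needed for the Theorem.

**An explicit bound on the zeros.** Let $f$ be bell-shaped, and let $x_{n,1},\dots,x_{n,n}$ be the points in (3). Choose any $0<\varepsilon<\eta$ with $2\varepsilon|\hat f(\varepsilon)|<\eta|\hat f(\eta)|$. Applying (5) to the functions $H_n$ of $f$ itself gives
$$\sum_{k=1}^nx_{n,k}^2\le\frac{n^2}{3\varepsilon^2}\qquad\text{for all large }n.$$

**The convolution form of the Theorem** [KS, Corollary 1.9]. *Every weakly bell-shaped $f$ equals $g*h$, where:*

- *$h$ is a Pólya frequency function, possibly a point mass;*
- *$g$ is the sum of a non-negative atom at $0$ and a locally integrable density, with $g(x)$ and $g(-x)$ completely monotone on $(0,\infty)$ and tending to $0$ at $\infty$.*

*Proof.* Let $h$ be the law of $\beta+\sqrt{2a}\,Z+\sum_k\alpha_k(Y_k-1)$, where $Z$ is standard normal, the $Y_k$ are standard exponential, and all are independent. This is a Pólya frequency function, and (7) reads $\hat f(\xi)=\hat h(\xi)P(z)/z$.

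Nevanlinna's representation of Pick functions [D, Ch. II] states that
$$P(z)=mz+m_0+\int\Big(\frac s{1+s^2}-\frac1{z+s}\Big)\nu(ds),$$
with $m\ge0$, $m_0\in\mathbb R$, $\nu\ge0$ and $\int(1+s^2)^{-1}\nu(ds)<\infty$. By (10) and (c), the function
$$\frac{\operatorname{Im}P(i\xi)}{\xi}=m+\int\frac{\nu(ds)}{s^2+\xi^2}$$
is integrable on $(0,1)$. Hence $\nu(\{0\})=0$ and $\int\frac{\nu(ds)}{|s|(1+|s|)}<\infty$. By (10), we also have $P(i\delta)\to0$ as $\delta\to0$. Dominated convergence in $P(z)-P(i\delta)$ gives
$$\frac{P(z)}z=m+\int\frac{\nu(ds)}{s(z+s)}.$$

Let $g$ have mass $m$ at $0$ and density
$$g(x)=\int_{\{s:\,sx>0\}}e^{-sx}\,\frac{\nu(ds)}{|s|}.$$
It has the stated properties. The function $x\mapsto|s|^{-1}e^{-sx}\mathbf 1_{sx>0}$ has Fourier transform $1/(s(z+s))$, and its Fourier integrals over intervals are bounded by $2/|s(z+s)|$. By dominated convergence, $\hat g(\xi)=P(z)/z$. By (2), $f$ and $g*h$ have the same Fourier transform away from $0$.

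The improper integrals converge boundedly on compact subsets of $\mathbb R\setminus\{0\}$, so they agree there with the distributional Fourier transforms. Thus $f-g*h$ is a polynomial. Its integral over $[x,x+1]$ tends to $0$ as $x\to\infty$, so it is zero. ∎
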